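\documentclass[english]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Short Proof of Monadic Convergence for $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yanovski proved that the monadic tower of a right adjoint between presentable $\infty$-categories converges to a coreflection. We give a short proof, whose main step is the universal property of a free algebra. The proof also locates the stage of convergence and does not need presentability: if the source is cocomplete and the functor preserves colimits of $\lambda$-chains, for a limit ordinal $\lambda$, then the tower is constant from stage $\lambda$ on.
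\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Background}

A functor $G\colon\cD\to\cC$ with a left adjoint $F$ lifts to the $\infty$-category of algebras over the monad $GF$. The lift can fail to be an equivalence even when $G$ is conservative. For instance, if $G$ sends a small category to its set of morphisms, then the monad records sources and targets but misses composition.

When $\cD$ is cocomplete, the lift is again a right adjoint, so the construction can be repeated. Taking limits at limit ordinals, one obtains the \textit{monadic tower}
\[
\cD\longrightarrow(\cdots\longrightarrow\cC_\alpha\longrightarrow\cdots\longrightarrow\cC_1\longrightarrow\cC_0=\cC),
\]
together with adjunctions $F_\alpha\colon\cC_\alpha\rightleftarrows\cD\colon G_\alpha$. In \cite{Yan}, Yanovski constructed this tower for $\infty$-categories and showed that it converges when $\cC$ and $\cD$ are presentable.

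\subsubsection*{Main results}

We prove Yanovski's theorem in the following more precise form.

\begin{thm*}[Monadic Convergence, \ref{Convergence}]
Let $G\colon\cD\to\cC$ have a left adjoint $F$. Suppose that $\cD$ is cocomplete and that $G$ preserves colimits of $\lambda$-chains for some limit ordinal $\lambda$. Then:
\begin{enumerate}
\item The monadic tower is constant from stage $\lambda$ on, so that $\cC_\infty:=\varprojlim_\alpha\cC_\alpha\simeq\cC_\lambda$.
\item The functor $\cD\to\cC_\infty$ has a fully faithful left adjoint.
\item The essential image of this left adjoint is the closure of $F(\cC)$ under colimits in $\cD$.
\end{enumerate}
The hypotheses hold for every right adjoint between presentable $\infty$-categories.
\end{thm*}

The idea is to look directly at the unit of $F_\lambda\dashv G_\lambda$. An object $X\in\cC_\lambda$ is a compatible family of objects $X_\alpha\in\cC_\alpha$, and $F_\lambda X$ is the colimit of the objects $Y_\alpha=F_\alpha X_\alpha$. The object $X_{\alpha+1}$ is an algebra structure on $X_\alpha$, and its action map gives a retraction $GY_\alpha\to X_0$. These retractions interleave the chain $GY_\bullet$ with the constant chain on $X_0$:
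\[
X_0\longrightarrow GY_0\longrightarrow X_0\longrightarrow GY_1\longrightarrow X_0\longrightarrow GY_2\longrightarrow\cdots.
\]
Hence $GF_\lambda X\simeq\colim GY_\alpha\simeq X_0$, and the unit is invertible. The theorem follows formally.

\subsubsection*{Relation to other work}

To my knowledge, the only earlier proof for $\infty$-categories is the one in \cite{Yan}. It studies the \textit{counits} of the tower. They are computed through comonadic resolutions, and $\cD$ is filtered by the stage at which the counit becomes invertible. The union of this filtration is shown to be closed under colimits and presentable, which bounds the length of the filtration. A coreflection-conservative factorization system and a recognition criterion for monadic functors then identify the union with a term of the tower. Working with the \textit{unit} makes all of these steps unnecessary, as well as the presentability of the $\cC_\alpha$. Two ingredients are retained, and both are proved below. The induction in Lemma~\ref{Adjoints} is the one in \cite[Section 4]{Yan}, and the colimit formula of Lemma~\ref{Chain} is a case of \cite[Theorem B]{HY}. The results we quote without proof are basic facts from \cite{HTT,HA}.

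For ordinary categories, the tower goes back to Applegate and Tierney \cite{AT} and was studied further in \cite{MS,AHT}; see \cite{KN} for a recent treatment. I make no claim that the bound $\lambda$ is new in that setting. Maps of the same form as our retractions serve as the structure maps in the adjoint decomposition of Ardizzoni and Menini \cite{AM}.

The interleaving trick is also old. It is the mechanism of the small object argument, and it is analogous to Dror's theorem that the Bousfield--Kan tower is pro-constant in homology \cite{Dro}. For $\omega$-indexed towers of coreflective subcategories, where the corresponding chain is eventually constant, a related convergence criterion appears in \cite[Section 1]{ORW}.

\subsubsection*{Conventions}

We use the terminology of \cite{HTT,HA}. Ordinals and colimits are small, and limit ordinals are nonzero. A \textit{$\lambda$-chain} is a diagram indexed by the poset of ordinals $\alpha<\lambda$. We write $\Spc$ for the $\infty$-category of spaces, taken large enough to contain all the mapping spaces that occur. For parallel morphisms, $f\simeq g$ means only that a homotopy exists.

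\section{Algebras and Chains}

In this section, we recall the facts we need about algebras and limits, and prove an elementary lemma on chains (Lemma~\ref{Interleaving}).

\subsubsection*{Free algebras and limits}

Let $G\colon\cD\to\cC$ have a left adjoint $F$, with unit $\eta$ and monad $T=GF$. By \cite[Proposition 4.7.3.3]{HA}, the functor $G$ factors canonically as
\[
\cD\xrightarrow{\;G^\sharp\;}\Mod_T(\cC)\xrightarrow{\;U\;}\cC .
\]
We use three standard properties of this factorization (see \cite[Sections 4.2.3, 4.2.4 and 4.7.3]{HA}).
\begin{enumerate}
\item[(M1)] The forgetful functor $U$ is conservative.
\item[(M2)] The algebra $G^\sharp FX$ is free on $X$. That is, $G^\sharp F$ is left adjoint to $U$ with unit $\eta$, so that for every algebra $A$ we have an isomorphism
\[
\Map(G^\sharp FX,A)\xrightarrow{\;\sim\;}\Map(X,UA),\qquad f\longmapsto U(f)\circ\eta_X .
\]
\item[(M3)] Every algebra is the colimit of a simplicial diagram of free algebras.
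\end{enumerate}
We also use the usual description of morphisms in a limit of $\infty$-categories $\cE=\varprojlim_j\cE_j$.
\begin{enumerate}
\item[(L)] The projections $X\mapsto X_j$ are jointly conservative, and they induce an isomorphism $\Map_\cE(X,Z)\simeq\varprojlim_j\Map_{\cE_j}(X_j,Z_j)$, naturally in $Z$.
\end{enumerate}

\subsubsection*{Chains with retractions}

The following lemma asks for no compatibility among the homotopies in its hypothesis. This is what keeps coherence questions out of the main proof.

\begin{lem}[Interleaving]\label{Interleaving}
Let $\lambda$ be a limit ordinal and $A_\bullet$ a $\lambda$-chain in an $\infty$-category $\cC$. Let $i_0\colon X\to A_0$ be a map, and write $i_\alpha$ for the composite $X\to A_0\to A_\alpha$. Suppose that for every $\alpha<\lambda$ there is a map $r_\alpha$ for which both triangles in
\[
\begin{tikzcd}[column sep=large]
X \arrow[r,"\Id"] \arrow[d,"i_\alpha"'] & X \arrow[d,"i_{\alpha+1}"]\\
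A_\alpha \arrow[r] \arrow[ur,dashed,"r_\alpha" description] & A_{\alpha+1}
\end{tikzcd}
\]
commute up to homotopy. Then $\colim A_\bullet$ exists, and $X\to A_0\to\colim A_\bullet$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose first that $\lambda=\omega$. The poset $\omega$ is the free $\infty$-category on the graph $0\to1\to2\to\cdots$. So a sequence of composable maps defines an $\omega$-chain, which up to isomorphism depends only on their homotopy classes. Consider the chain
\[
X\xrightarrow{\;i_0\;}A_0\xrightarrow{\;r_0\;}X\xrightarrow{\;i_1\;}A_1\xrightarrow{\;r_1\;}X\longrightarrow\cdots.
\]
Its odd terms form the chain $A_\bullet$, and its even terms form the constant chain on $X$. Both subchains are cofinal, which proves the claim.

In general, we cut $\lambda$ into blocks of length $\omega$. Let $I$ be the set of non-successor ordinals below $\lambda$, and let $\pi\colon\lambda\to I$ be the monotone map with $\pi(\mu+n)=\mu$ for $\mu\in I$ and $n<\omega$. The left Kan extension $B_\bullet$ of $A_\bullet$ along $\pi$ is given by
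\[
B_\mu=\colim_{\alpha<\mu+\omega}A_\alpha\simeq\colim_{n<\omega}A_{\mu+n}.
\]
By the first case, applied to $i_\mu\colon X\to A_\mu$, these colimits exist and each composite $X\to B_0\to B_\mu$ is an isomorphism. By 2-out-of-3, all the maps in $B_\bullet$ are isomorphisms. Since $I$ is weakly contractible, we get $X\simeq B_0\simeq\colim B_\bullet\simeq\colim A_\bullet$, through the stated map.
\end{proof}

\section{The Monadic Tower}

In this section, we construct the tower (Definition~\ref{Tower}), show that the unit is invertible at stage $\lambda$ (Proposition~\ref{Unit}), and deduce the main theorem (Theorem~\ref{Convergence}). Throughout, $\cD$ is cocomplete and $G\colon\cD\to\cC$ has a left adjoint $F$. We let $\cD_\infty\subseteq\cD$ be the smallest full subcategory that contains $F(\cC)$ and is closed under colimits.

\subsubsection*{Construction}

\begin{defn}[Monadic Tower]\label{Tower}
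The tower of functors $G_\alpha\colon\cD\to\cC_\alpha$ is defined recursively, starting from $G_0:=G$.
\begin{enumerate}
\item Given $G_\alpha$ with a left adjoint $F_\alpha$, put $T_\alpha:=G_\alpha F_\alpha$, $\cC_{\alpha+1}:=\Mod_{T_\alpha}(\cC_\alpha)$ and $G_{\alpha+1}:=G_\alpha^\sharp$. The functor $\cC_{\alpha+1}\to\cC_\alpha$ is the forgetful one.
\item For a limit ordinal $\alpha$, put $\cC_\alpha:=\varprojlim_{\beta<\alpha}\cC_\beta$, and let $G_\alpha$ be induced by the $G_\beta$.
\end{enumerate}
\end{defn}

For $\alpha\le\beta$, we write $X_\alpha$ and $f|_\alpha$ for the images in $\cC_\alpha$ of an object $X$ and a morphism $f$ of $\cC_\beta$. We identify $(G_\beta Y)_\alpha$ with $G_\alpha Y$. By (M1), (L) and induction, each functor $\cC_\alpha\to\cC$ is conservative. For a limit ordinal $\lambda$ and $X\in\cC_\lambda$, property (L) also gives
\begin{equation}\label{Limit}
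\Map(X,G_\lambda(-))\simeq\varprojlim_{\alpha<\lambda}\Map(X_\alpha,G_\alpha(-))\qquad\text{in }\Fun(\cD,\Spc).
\end{equation}
The next lemma supplies the left adjoints that the recursion requires.

\begin{lem}\label{Adjoints}
Every $G_\alpha$ has a left adjoint $F_\alpha$, and $F_\alpha(\cC_\alpha)\subseteq\cD_\infty$.
\end{lem}

\begin{proof}
Call a functor $\cD\to\Spc$ \textit{good} if it is corepresented by an object of $\cD_\infty$. By the Yoneda lemma, good functors are closed under small limits. We show by induction on $\alpha$ that $\Map(X,G_\alpha(-))$ is good for all $X\in\cC_\alpha$. The case $\alpha=0$ is clear, and the limit case follows from \eqref{Limit}. If $X\in\cC_{\alpha+1}$ is the free algebra on $X'\in\cC_\alpha$, then $\Map(X,G_{\alpha+1}(-))\simeq\Map(X',G_\alpha(-))$ is good. By (M3), the same then holds for every $X\in\cC_{\alpha+1}$.
\end{proof}

\begin{lem}\label{Chain}
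Let $\lambda$ be a limit ordinal and $X\in\cC_\lambda$. For $\alpha\le\lambda$, put $Y_\alpha:=F_\alpha X_\alpha$ and let $\eta_\alpha\colon X_\alpha\to G_\alpha Y_\alpha$ be the unit. The objects $Y_\alpha$ form a colimit cone, $\colim_{\alpha<\lambda}Y_\alpha\simeq Y_\lambda$, whose maps $t_{\alpha\beta}\colon Y_\alpha\to Y_\beta$ satisfy
\begin{equation}\label{Transition}
G_\alpha(t_{\alpha\beta})\circ\eta_\alpha\simeq\eta_\beta|_\alpha\qquad(\alpha\le\beta\le\lambda).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Limit}, the functors $\Map(X_\alpha,G_\alpha(-))\simeq\Map(Y_\alpha,-)$, for $\alpha\le\lambda$, form a limit cone. By the Yoneda lemma, it comes from a colimit cone in $\cD$. Precomposition with $t_{\alpha\beta}$ thus corresponds to $f\mapsto f|_\alpha$, and evaluating at the identity of $Y_\beta$ gives \eqref{Transition}.
\end{proof}

\subsubsection*{Convergence}

We come to the main step.

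\begin{prop}\label{Unit}
If $G$ preserves colimits of $\lambda$-chains for a limit ordinal $\lambda$, then the unit of $F_\lambda\dashv G_\lambda$ is an isomorphism.
\end{prop}

\begin{proof}
Let $X\in\cC_\lambda$, and keep the notation of Lemma~\ref{Chain}. Put $i_\alpha:=\eta_\alpha|_0\colon X_0\to GY_\alpha$. By \eqref{Transition}, this is the composite $X_0\xrightarrow{i_0}GY_0\to GY_\alpha$. We check that the chain $GY_\bullet$ satisfies the hypothesis of Lemma~\ref{Interleaving}.

Fix $\alpha<\lambda$ and write $t:=t_{\alpha,\alpha+1}$. By (M2), the map $\eta_\alpha$ exhibits $G_{\alpha+1}Y_\alpha=G_\alpha^\sharp F_\alpha X_\alpha$ as the free $T_\alpha$-algebra on $X_\alpha$. Since $X_{\alpha+1}$ is a $T_\alpha$-algebra with underlying object $X_\alpha$, there is a map of algebras
\[
a\colon G_{\alpha+1}Y_\alpha\longrightarrow X_{\alpha+1}\qquad\text{with}\qquad a|_\alpha\circ\eta_\alpha\simeq\Id_{X_\alpha}.
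\]
Now compare the two maps of algebras
\[
\eta_{\alpha+1}\circ a,\quad G_{\alpha+1}(t)\ \colon\ G_{\alpha+1}Y_\alpha\longrightarrow G_{\alpha+1}Y_{\alpha+1}.
\]
Both restrict along $\eta_\alpha$ to $\eta_{\alpha+1}|_\alpha$, the first by the choice of $a$ and the second by \eqref{Transition}. Their source is free, so they are homotopic. Projecting to $\cC$ and setting $r_\alpha:=a|_0$, we obtain
\[
r_\alpha\circ i_\alpha\simeq\Id_{X_0}\qquad\text{and}\qquad i_{\alpha+1}\circ r_\alpha\simeq G(t),
\]
as required.

Since $G$ preserves the colimit in Lemma~\ref{Chain}, Lemma~\ref{Interleaving} shows that
\[
\eta_\lambda|_0=i_\lambda\colon X_0\longrightarrow GY_\lambda\simeq\colim_{\alpha<\lambda}GY_\alpha
\]
is an isomorphism. The functor $\cC_\lambda\to\cC$ is conservative, so $\eta_\lambda$ is an isomorphism.
\end{proof}

\begin{thm}[Monadic Convergence]\label{Convergence}
Let $G\colon\cD\to\cC$ have a left adjoint $F$. Suppose that $\cD$ is cocomplete and that $G$ preserves colimits of $\lambda$-chains for some limit ordinal $\lambda$. Then:
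\begin{enumerate}
\item For all $\beta\ge\lambda$, the functor $\cC_\beta\to\cC_\lambda$ is an equivalence. Hence $\cC_\infty:=\varprojlim_\alpha\cC_\alpha\simeq\cC_\lambda$.
\item The functor $\cD\to\cC_\infty$ has a fully faithful left adjoint.
\item The essential image of this left adjoint is $\cD_\infty$.
\end{enumerate}
The hypotheses hold whenever $\cC$ and $\cD$ are presentable. In that case, one can take for $\lambda$ any regular cardinal $\kappa$ such that $G$ preserves $\kappa$-filtered colimits.
\end{thm}

\begin{proof}
We prove (1) by induction on $\beta$. If $\cC_\beta\to\cC_\lambda$ is an equivalence, then the unit of $F_\beta\dashv G_\beta$ is invertible by Proposition~\ref{Unit}. By (M1) and (M2), the functor $\cC_{\beta+1}\to\cC_\beta$ is then a conservative right adjoint with invertible unit. A triangle identity shows that its counit is invertible too, so it is an equivalence. At a limit ordinal $\beta>\lambda$, and likewise for $\cC_\infty$, we are taking the limit of a tower that is constant from stage $\lambda$ on.

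By (1), the functor $\cD\to\cC_\infty$ is identified with $G_\lambda$. Its left adjoint $F_\lambda$ is fully faithful by Proposition~\ref{Unit}, which gives (2).

For (3), we have $F_\lambda(\cC_\lambda)\subseteq\cD_\infty$ by Lemma~\ref{Adjoints}. Conversely, let $Y\in\cD_\infty$ and let $\varepsilon\colon F_\lambda G_\lambda Y\to Y$ be the counit. By a triangle identity, $G_\lambda(\varepsilon)$ is an isomorphism, and hence so is $G(\varepsilon)$. Therefore $\Map(W,\varepsilon)$ is an isomorphism for all $W\in F(\cC)$. This condition on $W$ is closed under colimits, so it holds for all $W\in\cD_\infty$. Both ends of $\varepsilon$ lie in $\cD_\infty$, so $\varepsilon$ is an isomorphism by the Yoneda lemma. Thus $Y$ is in the essential image of $F_\lambda$.

Finally, a right adjoint between presentable $\infty$-categories is accessible \cite[Corollary 5.5.2.9]{HTT}, so it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$. The ordinal $\kappa$ is a $\kappa$-filtered poset, so $G$ preserves colimits of $\kappa$-chains.
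\end{proof}

Transfinite monadicity and the colimit formula for the coreflection, both obtained in \cite{Yan}, now hold with an explicit length.

\begin{cor}
Under the hypotheses of Theorem~\ref{Convergence}, the coreflection of $Y\in\cD$ onto $\cD_\infty$ is $\colim_{\alpha<\lambda}F_\alpha G_\alpha Y$. Moreover, $G$ is conservative if and only if $G_\lambda\colon\cD\to\cC_\lambda$ is an equivalence.
\end{cor}

\begin{proof}
The coreflection is $F_\lambda G_\lambda Y$, which is computed by Lemma~\ref{Chain} with $X=G_\lambda Y$. Since $\cC_\lambda\to\cC$ is conservative, $G$ is conservative exactly when $G_\lambda$ is. As the unit of $F_\lambda\dashv G_\lambda$ is invertible, this happens exactly when $G_\lambda$ is an equivalence.
\end{proof}

\begin{rem}
The hypotheses of Theorem~\ref{Convergence} can be dualized. If a left adjoint with complete source preserves limits of $\lambda^{\op}$-indexed towers, then its comonadic tower is constant from stage $\lambda$ on. Presentability does not guarantee such a $\lambda$, so we make no claim about the long homology localization tower of \cite{DD}.
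\end{rem}

\begin{thebibliography}{ORW26}

\bibitem[AHT89]{AHT} J.~Ad\'amek, H.~Herrlich and W.~Tholen, \textit{Monadic decompositions}, J. Pure Appl. Algebra \textbf{59} (1989), 111--123.

\bibitem[AM22]{AM} A.~Ardizzoni and C.~Menini, \textit{Monadic vs adjoint decomposition}, J. Pure Appl. Algebra \textbf{226} (2022), 106945; arXiv:1911.11527.

\bibitem[AT70]{AT} H.~Applegate and M.~Tierney, \textit{Iterated cotriples}, in: Reports of the Midwest Category Seminar IV, Lecture Notes in Math. \textbf{137}, Springer, 1970, 56--99.

\bibitem[DD77]{DD} E.~Dror and W.~G.~Dwyer, \textit{A long homology localization tower}, Comment. Math. Helv. \textbf{52} (1977), 185--210.

\bibitem[Dro73]{Dro} E.~Dror, \textit{Pro-nilpotent representation of homology types}, Proc. Amer. Math. Soc. \textbf{38} (1973), 657--660.

\bibitem[HY17]{HY} A.~Horev and L.~Yanovski, \textit{On conjugates and adjoint descent}, Topology Appl. \textbf{232} (2017), 140--154; arXiv:1705.04933.

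\bibitem[KN26]{KN} Y.~Kawase and H.~Nasu, \textit{On the decomposition of a strong epimorphism into regular epimorphisms}, arXiv:2604.05744.

\bibitem[Lur09]{HTT} J.~Lurie, \textit{Higher Topos Theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \textit{Higher Algebra}, September 2017 version.

\bibitem[MS82]{MS} J.~L.~MacDonald and A.~Stone, \textit{The tower and regular decomposition}, Cahiers Topologie G\'eom. Diff\'erentielle \textbf{23} (1982), 197--213.

\bibitem[ORW26]{ORW} V.~Ozornova, M.~Rovelli and T.~Walde, \textit{Models of $n$-dimensional categories as $n\to\infty$}, arXiv:2610.38698.

\bibitem[Yan22]{Yan} L.~Yanovski, \textit{The monadic tower for $\infty$-categories}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2104.01816.

\end{thebibliography}

\end{document}
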